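\documentclass[prl,aps,amssymb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\vk}{{\bf k}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vS}{{\bf S}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}

\begin{document}
\tolerance 10000

\title{Spin Hall Conductivity of Anisotropic p-Doped Semiconductors
beyond the Non-Crossing Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin Hall conductivity of p-doped semiconductors is believed to
take its intrinsic value when the disorder is weak and short-ranged.
We show that crossed impurity diagrams add a term which remains finite
as the disorder vanishes, and derive it for any cubic Luttinger
Hamiltonian. We evaluate it in closed form for every hole mass ratio
through first order in the anisotropy, and through second order in the
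heavy-hole limit. It is of order one percent or less in these cases,
but it enlarges the anisotropy correction for heavy holes by $12\%$.
In a spherical zero-gap band with light electrons it cancels $5/18$ of
the doping-dependent intrinsic response.
\end{abstract}

\maketitle

Electrical generation of spin currents is one of the basic tools of
spintronics. Murakami, Nagaosa and Zhang \cite{MNZ1} and Sinova et al.\
\cite{Sinova} showed that the band structure alone can produce such a
current. In a cubic crystal the response reads
\begin{equation}
j^l_i=\sigma_s\,\epsilon_{lij}E_j ,
\label{law}
\end{equation}
where $l$ is the spin component and $i$ the direction of flow. For
holes, the intrinsic value $\sigma_{\rm int}$ of $\sigma_s$ was found in
the spherical Luttinger model in Refs.~\cite{MNZ2,SL}. Bernevig, Hu,
Mukamel and Zhang \cite{BHMZ} extended it to cubic anisotropy, and
first-principles values followed \cite{Guo}.

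A steady state requires scattering, so one must ask whether these values
describe dc transport. In the Rashba model the impurity ladder cancels
the effect \cite{Inoue}. For holes with short-range disorder, Murakami
\cite{Murakami} showed that the ladder vanishes for any anisotropy, and
concluded that $\sigma_s\to\sigma_{\rm int}$ in the clean limit.
Long-range scattering has also been treated with non-crossing diagrams
\cite{Liu}. Later, Ado, Dmitriev, Ostrovsky and Titov \cite{Ado} found
that diagrams with two crossed lines, called $X$ and $\Psi$, enter the
anomalous Hall effect at the same order as the Berry curvature. They
describe skew scattering from close pairs of impurities. They have since
been studied for the spin Hall effect in graphene \cite{MF}, for Weyl
metals \cite{Weyl}, and in kinetic theory \cite{Wang}. In some lattice
models their Hall part vanishes \cite{ALB}. To our knowledge they have
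not been evaluated for the spin current of the degenerate valence band.

In this paper, we apply the real-space method of Ref.~\cite{Ado} to this
problem. We find that the weak-disorder limit is
\begin{equation}
\sigma_s=\sigma_{\rm int}+\sigma_\times ,
\label{total}
\end{equation}
where $\sigma_\times$ is in general nonzero and is fixed by the band
parameters and the density. It is given for any anisotropy by
Eq.~(\ref{general}), and explicitly by Eqs.~(\ref{sph}), (\ref{zerogap})
and (\ref{warp}). As usual in this subject, we treat non-interacting
carriers at zero temperature and take the weak-disorder limit diagram by
diagram.

We set $\hbar=1$ and $\{X,Y\}=XY+YX$. The Luttinger Hamiltonian
\cite{Luttinger} can be written as
\begin{equation}
\begin{aligned}
H_0&=\frac{k^2}{2m}\,[\gamma_1-2D(\hat k)Q(\hat k)],\\
DQ&=\gamma_2\sum_i\hat k_i^2\left(S_i^2-\tfrac54\right)
+\gamma_3\sum_{i\ne j}\hat k_i\hat k_jS_iS_j ,\\
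D^2&=\gamma_2^2+3(\gamma_3^2-\gamma_2^2)u ,
\end{aligned}
\end{equation}
with $u=\hat k_x^2\hat k_y^2+\hat k_y^2\hat k_z^2+\hat k_z^2\hat k_x^2$
and $0<2D<\gamma_1$. Following Ref.~\cite{BL}, we use
$\mu=(4\gamma_2+6\gamma_3)/5\gamma_1$ and
$\delta=(\gamma_3-\gamma_2)/\gamma_1$. The matrix $Q$ is a unit vector in
the space of five anticommuting matrices $\Gamma^a$ \cite{MNZ2}, so
$Q^2=1$. The projectors $P^{H,L}=(1\pm Q)/2$ select the heavy and light
holes, with energies $\epsilon_{H,L}$ and Fermi momenta
$k_{H,L}(\hat k)$. Under time reversal combined with inversion, $1$ and
$\Gamma^a$ are even, while the ten matrices $i\Gamma^a\Gamma^b$ ($a<b$)
are odd. The product of an even and an odd matrix is traceless.

As in Ref.~\cite{BHMZ}, the spin current is
$J^l_i=\frac12\{v_i,S^l_{(c)}\}$, with $v_i=\partial H_0/\partial k_i$
and $\vS_{(c)}=P^H\vS P^H+P^L\vS P^L$. We count angular momentum $\vS$;
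other normalizations rescale both terms of Eq.~(\ref{total}) equally.
Only the combination $K_j=\epsilon_{lij}J^l_i$ is needed, since
Eq.~(\ref{law}) says that its mean density is $2\sigma_sE_j$. It is an odd
matrix. In our normalization the result of Ref.~\cite{BHMZ} is the angular
average
\begin{equation}
\sigma_{\rm int}=\frac{e}{2\pi^2}\left\langle (k_H-k_L)\,
\frac{\gamma_2\gamma_3[\gamma_3-(\gamma_3-\gamma_2)u]}{D^3}\right\rangle ,
\label{int}
\end{equation}
where $e$ is the carrier charge.

We now add a scalar Gaussian potential with correlator
$w\,\delta(\vr-\vr')$. The terms of the Kubo formula with only retarded
or only advanced Green functions tend to their clean values as $w\to0$.
The remaining term, per unit volume, is
\begin{equation}
\frac{e}{12\pi}\,\overline{\Tr\,K_jG^Rv_jG^A}.
\label{kubo}
\end{equation}
Write the clean Green function at the Fermi energy as $G^{R,A}=A\mp iB$,
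and define
\begin{equation}
(B,\cV_j,\cK_j)=\pi\sum_{\nu=H,L}\delta(\epsilon_F-\epsilon_\nu)\,
P^\nu(1,v_j,K_j)P^\nu .
\end{equation}
We use the same letters for the Fourier transforms. Cubic symmetry makes
$B(\vr=0)=B_0$ a multiple of the identity. Both bands therefore have the
Born rate $1/2\tau=wB_0$, and the real part of the self-energy only shifts
$\epsilon_F$. To leading order,
\begin{equation}
G^Rv_jG^A=2\tau\cV_j,\qquad G^AK_jG^R=2\tau\cK_j .
\label{pinch}
\end{equation}

Consider first the bubble without vertex corrections. The averaged
self-energy contains only even matrices, so it is a scalar within each
Kramers doublet. The terms enhanced by $\tau$ are then proportional to
$\Tr P^\nu K_j=0$. What is left, together with the other terms of the Kubo
formula, gives $\sigma_{\rm int}$ \cite{SL,Murakami}.

Every other diagram is a chain of $b\ge1$ irreducible vertex blocks, with
$b+1$ sections $G^RG^A$, each of order $1/w$. If the blocks contain
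$n_1,\dots,n_b$ impurity lines, the diagram is of order
$w^{n_1+\dots+n_b-b-1}$. The velocity is odd in $\vk$, and every block
preserves this parity. A block with one line integrates over $\vk$ and so
gives zero, which is the observation of Ref.~\cite{Murakami}. Hence all
$n_i\ge2$, and order $w^0$ requires $b=1$ and $n_1=2$. These are precisely
the $X$ diagram and the two $\Psi$ diagrams. (In three dimensions the
known infrared logarithms of the impurity expansion start one order later
\cite{Belitz}.)

Let $\vr$ be the separation of the two impurities. The three diagrams
contribute to the trace in Eq.~(\ref{kubo})
\begin{multline}
(2\tau w)^2\!\int\! d^3r\,\Tr\,\cK_j(-\vr)
\big[G^R(\vr)\cV_j(-\vr)G^A(\vr)\\
+G^R(\vr)G^R(-\vr)\cV_j(\vr)+\cV_j(\vr)G^A(-\vr)G^A(\vr)\big].
\end{multline}
The Green functions are even in $\vr$, while $\cK$ and $\cV$ change sign.
Insert $G^{R,A}=A\mp iB$. The terms $A\cV A$, $B\cV B$ and
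$\{A^2-B^2,\cV\}$ contain only even matrices and drop out of the trace.
Since $2\tau w=1/B_0$, we obtain
\begin{equation}
\begin{aligned}
\sigma_\times&=\frac{e}{12\pi B_0^2}\int d^3r\,\Tr\,\cK_j(\vr)T_j(\vr),\\
T_j&=i\big(A\cV_jB-B\cV_jA+[\{A,B\},\cV_j]\big).
\end{aligned}
\label{general}
\end{equation}
No cutoff is needed. At small $r$ we have $A=O(1/r)$ and $\cK,\cV=O(r)$.
At large $r$ each factor falls as $1/r$, and the generic caustics of a
non-convex Fermi surface add only a logarithm to the angular average of
their product. The disorder strength has cancelled, and $\epsilon_F$ only
sets the unit of length. Thus $\sigma_\times\propto n^{1/3}$, where $n$ is
the hole density. The $n^{1/3}$ law, proposed as a signature of the
intrinsic effect \cite{MNZ1,BHMZ}, holds for this scattering term as well.

We first evaluate Eq.~(\ref{general}) at $\delta=0$, where the bands have
masses $m_{H,L}=m/(\gamma_1\mp2\gamma_2)$. Let $s_H=1$, $s_L=-1$ and
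$N=k_H^3+k_L^3$. Fourier transformation gives
\begin{equation}
\begin{aligned}
A&=\frac{a_0-a_2Q(\hat r)}{8\pi\epsilon_F},&
B&=\frac{b_0-b_2Q(\hat r)}{8\pi\epsilon_F},\\
b_0&=\sum_\nu k_\nu^3j_0(k_\nu r),&
b_2&=\sum_\nu s_\nu k_\nu^3j_2(k_\nu r).
\end{aligned}
\end{equation}
The functions $a_0,a_2$ follow from $b_0,b_2$ on replacing the spherical
Bessel functions $j_l$ by $y_l$. (The non-oscillating $1/r^3$ terms of the
two bands cancel.) In particular $B_0=N/8\pi\epsilon_F$.

The part of $\cV_j$ which commutes with $Q(\hat r)$ does not contribute to
$T_j$. The anticommuting part is
\begin{equation}
\cV_j^\perp=\frac{i\,c}{4\pi}\,\partial_jQ(\hat r),\qquad
c=\sum_\nu s_\nu k_\nu j_2(k_\nu r).
\end{equation}
Moving $Q$ to the left, we find
\begin{equation}
T_j=\frac{-2iW\,Q\cV_j^\perp}{(8\pi\epsilon_F)^2},\qquad
W=a_0b_2+3a_2b_0 .
\end{equation}

For the spin vertex we need
$P^\nu{\bf K}P^\nu=P^\nu(\vS\times\vk)P^\nu/m_\nu$. The operator
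$\vS\times\vk$ changes the helicity $\lambda=\hat k\cdot\vS$ by one unit.
Its heavy-hole block therefore vanishes, and its light-hole block equals
$-\frac12\{Q,\vS\times\vk\}$. It follows that
\begin{equation}
\cK_j=-\frac{ik_L}{4\pi}\,\epsilon_{lij}\,
\partial_i\{j_2(k_Lr)Q(\hat r),S_l\}.
\end{equation}
Since $\{Q,S_l\}$ commutes with $Q$, only the derivative of $Q$ survives in
the trace. For $\hat r=\hat z$ we have $Q={\rm diag}(1,-1,-1,1)$,
$r\partial_{x,y}Q=\{S_{x,y},S_z\}$ and
$r^2[\partial_xQ,\partial_yQ]=6i\,{\rm diag}(1,-1,1,-1)$. Hence
\begin{equation}
\epsilon_{lij}\Tr\{\partial_iQ,S_l\}Q\,\partial_jQ=-48i/r^2 ,
\end{equation}
and Eq.~(\ref{general}) reduces to
\begin{equation}
\sigma_\times=\frac{e}{2\pi^2}\frac{I}{N^2},\qquad
I=-4k_L\int_0^\infty\! dr\,W\,c\,j_2(k_Lr).
\label{radial}
\end{equation}

This integral is elementary. Put $\zeta=1/ir$ and
$\theta_\kappa=1-3\zeta/\kappa+3\zeta^2/\kappa^2$, so that
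$(j_2+iy_2)(\kappa r)=i\theta_\kappa e^{i\kappa r}/\kappa r$. Then
\begin{equation}
r^2W={\rm Im}\sum_{\kappa_1,\kappa_2}\alpha_1s_2\,\kappa_1^2\kappa_2^2\,
\theta_{\kappa_2}e^{i(\kappa_1+\kappa_2)r}.
\end{equation}
Here $\kappa_1\in\{\pm k_H,\pm k_L\}$ and $\kappa_2\in\{k_H,k_L\}$. The
weight $\alpha_1$ is $2$ for $\kappa_1>0$ and $-1$ for $\kappa_1<0$, and
$s_i$ is the band sign of $\kappa_i$. We expand the other two Bessel
functions in the same way and cut the integral off at small $r$. The
cutoff-dependent terms cancel in the sum, because Eq.~(\ref{radial})
converges. We may therefore use the finite parts
\begin{equation}
{\rm Im}\int\! dr\,\zeta^{h+1}e^{i\omega r}\to
\Lambda_h(\omega)=\frac{\omega^h}{h!}\,(\ln|\omega|-H_h),
\end{equation}
where $H_h=1+\frac12+\dots+\frac1h$. With
$\theta_{\kappa_2}\theta_{\kappa_3}\theta_{\kappa_4}=\sum_ht_h\zeta^h$
and $\omega=\kappa_1+\kappa_2+\kappa_3+\kappa_4$, this gives
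\begin{equation}
I=\sum\alpha_1s_2s_3\,\kappa_1^2\kappa_2^2\,{\rm sgn}(\kappa_3\kappa_4)
\sum_{h=0}^6t_h\Lambda_{h+3}(\omega),
\label{sum}
\end{equation}
where the outer sum also runs over $\kappa_3\in\{\pm k_H,\pm k_L\}$ and
$\kappa_4=\pm k_L$.

Let $x=k_L/k_H=[(1-\mu)/(1+\mu)]^{1/2}$. We collect the terms with equal
$|\omega|$, and the multiples of $\ln2$ cancel. The result is
\begin{equation}
\begin{aligned}
\sigma_s&=\frac{ek_H}{2\pi^2}\,[\,1-x+F(x)\,],\\
F(x)&=\frac{R(x)+\sum_\omega L_\omega(x)\ln|\omega|}
{13440\,x^4(1+x^3)^2},
\end{aligned}
\label{sph}
\end{equation}
where now $\omega$ takes the seven values $3\pm x$, $1\pm3x$, $1\pm x$ and
$x$. The polynomials $L_\omega$ and $R$ are listed in Table~\ref{poly}.

\begin{table*}
\begin{tabular}{|c|r|r|r|r|r|r|r|r|}
\hline
 & $L_{3+x}$ & $L_{3-x}$ & $L_{1+3x}$ & $L_{1-3x}$ & $L_{1+x}$ & $L_{1-x}$ & $L_x$ & $3R$\\
\hline
$1$ & 0 & 0 & 2 & 1 & $-2563$ & $-2560$ & 0 & 0\\
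$x^2$ & 1458 & $-1458$ & $-104$ & $-20$ & 3356 & 7776 & 0 & $-7644$\\
$x^3$ & 0 & 0 & $-210$ & $-105$ & 315 & 0 & 0 & 11076\\
$x^4$ & $-4104$ & 4104 & 1036 & 694 & 3294 & $-7584$ & 0 & 11364\\
$x^5$ & 0 & 0 & 2646 & $-378$ & $-2268$ & 0 & 0 & $-24848$\\
$x^6$ & 3276 & $-3276$ & $-3048$ & $-1844$ & $-1028$ & 2592 & 0 & $-1624$\\
$x^7$ & $-224$ & $-224$ & $-8772$ & 690 & 7986 & 544 & 0 & 25672\\
$x^8$ & $-840$ & 840 & 2114 & 1169 & $-3059$ & $-224$ & 0 & $-4136$\\
$x^9$ & 192 & 192 & 5148 & 3168 & $-2076$ & $-3296$ & $-3328$ & $-32816$\\
$x^{10}$ & 210 & $-210$ & 0 & 0 & 0 & 0 & 0 & 22100\\
$x^{11}$ & 32 & 32 & 2646 & $-4833$ & $-6933$ & 4448 & 4608 & 11956\\
$x^{12}$ & 0 & 0 & 0 & 0 & 0 & 0 & 0 & $-11100$\\
$x^{13}$ & 0 & 0 & $-1458$ & 1458 & 2976 & $-1696$ & $-1280$ & 0\\
\hline
\end{tabular}
\caption{Coefficients of the polynomials in Eq.~(\ref{sph}). There are no
terms linear in $x$.}\label{poly}
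\end{table*}

The limiting forms are
\begin{equation}
\begin{aligned}
F&=\Big(\frac15-\frac{\ln3}{30}\Big)x^3-\frac{x^4}{6}+O(x^5\ln x),
&x&\to0,\\
F&\simeq-\frac{9-8\ln2}{70}\,(1-x)^2, &x&\to1 .
\end{aligned}
\label{limits}
\end{equation}
Thus $\sigma_\times$ does not vanish identically, and it changes sign as
the mass ratio is varied. The first line also tests Table~\ref{poly}. All
powers below $x^7$ cancel in the numerator of $F$, as they must. The
leading coefficient agrees with the integral
$-\frac4{15}\int_0^\infty(y_0j_2+3j_0y_2+9j_0/r^3)\,j_2\,r^2dr$, obtained
by letting $k_L\to0$ directly in Eq.~(\ref{radial}). Some values of $F$ are
given in Table~\ref{values}.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$x$ & $1/5$ & $1/3$ & $1/2$ & $3/5$ & $4/5$\\
\hline
$10^3F$ & 1.1 & 4.0 & 6.2 & 3.0 & $-1.4$\\
$\sigma_\times/\sigma_{\rm int}$ (\%) & 0.13 & 0.60 & 1.24 & 0.75 & $-0.71$\\
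\hline
\end{tabular}
\caption{Values of the closed form (\ref{sph}). The band parameters of
Ref.~\cite{Lawaetz} correspond to $x=0.18$ (InSb), $0.22$ (InAs), $0.36$
(Ge), $0.45$ (GaP) and $0.59$ (Si).}\label{values}
\end{table}

The same $F$ applies to the conventional current $\frac12\{v_i,S_l\}$. For
that current the spin algebra gives ${\bf K}=\vS\times\vk/m_L$, whose
band-diagonal blocks are the ones used above. Only the intrinsic term
changes, from $1-x$ to $2/(1+x)$ \cite{SL}.

Equation (\ref{sph}) also holds through first order in $\delta$, at fixed
$\gamma_1$, $\mu$ and $n$. Indeed, the contraction in Eq.~(\ref{kubo}) is
unchanged when the crystal is rotated. In the first variation we may
therefore replace the cubic perturbation by its average over
orientations. This perturbation is a spherical tensor of rank four
\cite{BL}, and its average is zero.

The correction is small because only the light holes contribute to $\cK$.
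It is much larger in an electron-doped zero-gap semiconductor
\cite{MNZ3}, where the $\lambda=\pm\frac12$ band forms the whole Fermi
surface. This case is described by $H_0$ with $\delta=0$ and $m_H<0<m_L$.
The intrinsic value is $\sigma_0-ek_L/2\pi^2$, where $\sigma_0$ comes from
the filled band and does not depend on doping. The $H$ terms disappear from
$b_0$, $b_2$, $c$ and $N$. In $a_0$ and $a_2$ they decay as $e^{-|k_H|r}$,
and since $c\,j_2\propto r^4$ their relative contribution is
$O(m_L/|m_H|)$. For $|m_H|\gg m_L$ we are left with
\begin{equation}
\frac{I}{N^2}=-4k_L\int_0^\infty(y_0j_2+3j_0y_2)\,j_2^2\,dr .
\end{equation}
The finite-part rule gives $\int y_0j_2^3\,dr=1/72$ and
$\int j_0y_2j_2^2\,dr=-1/36$. Therefore
\begin{equation}
\sigma_s=\sigma_0-\Big(1-\frac5{18}\Big)\frac{ek_L}{2\pi^2}.
\label{zerogap}
\end{equation}

We now return to holes and show that anisotropy lifts the $x^3$
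suppression in Eq.~(\ref{limits}). On a warped Fermi surface the velocity
of a heavy hole is not parallel to its spin, so $P^H{\bf K}P^H\ne0$. To
isolate this effect we take the heavy-hole limit $\mu\to1$ at fixed
$\delta/(1-\mu)$. The light holes then drop out, $Q$ keeps its spherical
form, and
\begin{equation}
\epsilon_H\propto k^2[1+\phi(\hat k)],\qquad
\phi=-\frac{6\delta}{1-\mu}\Big(u-\frac15\Big).
\end{equation}
The function $\phi$ is a spherical harmonic of degree four, with
$\langle\phi^2\rangle=\frac{48}{175}\,\delta^2/(1-\mu)^2$. We choose units
in which $\epsilon_H=k^2(1+\phi)$ and $\epsilon_F=1$, and work to second
order in $\phi$. The vertex
$P^H{\bf K}P^H=\lambda P^H\,\hat k\times\nabla\phi$ is already of first
order.

It is now easier to write Eq.~(\ref{general}) in momentum space. Let
$\cK,A,B,\cV$ carry the momenta $\vk_1,\dots,\vk_4$, whose sum is zero. Let
$z_a$ and $\vrho_a$ be the components of $\vk_a$ along and across $\vk_1$,
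and put $Q_a=Q(\hat k_a)$ and $\Omega=\vk_1\cdot(\vk_3\times\vk_4)$. The
matrix part of $T$ is $iY/8$, with
\begin{equation}
\begin{aligned}
Y={}&[Q_3,Q_4]+3[Q_2,Q_4]+[Q_2,Q_3]\\
&+Q_2Q_4Q_3-Q_3Q_4Q_2 .
\end{aligned}
\end{equation}
We need $\Tr\lambda P^HY=3Y_\uparrow$, where the arrow denotes the
expectation value in the state $|\frac32\rangle$ quantized along $\vk_1$.
In polar angles $(\vartheta,\chi)$ about this axis,
\begin{multline}
Q|\tfrac32\rangle=P_2(\cos\vartheta)|\tfrac32\rangle
+\sqrt3\sin\vartheta\cos\vartheta\,e^{i\chi}|\tfrac12\rangle\\
+\tfrac{\sqrt3}{2}\sin^2\!\vartheta\,e^{2i\chi}|{-\tfrac12}\rangle ,
\end{multline}
with $P_l$ the Legendre polynomials. Hence
\begin{equation}
Y_{ab}\equiv[Q_a,Q_b]_\uparrow=
\frac{3i(\vrho_a\times\vrho_b)_z(2z_az_b+\vrho_a\cdot\vrho_b)}{k_a^2k_b^2}.
\end{equation}
The last two terms of $Y$ form an antisymmetrized product of three
$\Gamma$ matrices. This has an expectation value only when one of them is
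$Q_1$, and it equals $-\pi_2Y_{34}+\pi_3Y_{24}-\pi_4Y_{23}$, where
$\pi_a=P_2(z_a/k_a)$. Using $\vrho_2+\vrho_3+\vrho_4=0$ and $k_1=k_4=1$, we
find $Y_\uparrow=3i\Omega M/k_2^2k_3^2$, with
\begin{equation}
\begin{aligned}
M={}&3(\rho_2^2z_3z_4+\rho_3^2z_2z_4+\rho_4^2z_2z_3)-3\Omega^2\\
&-4k_3^2(2z_2z_4+\vrho_2\cdot\vrho_4).
\end{aligned}
\end{equation}

The trace changes sign under reflection in the plane of $\vk_1$ and
$\vk_4$. It therefore integrates to zero unless $A$ or $B$ is warped. To
first order, warping acts on the radial factor of either function as
$\phi\,k^2\partial/\partial k^2$. We average over rigid rotations of the
four momenta with the addition theorem,
\begin{equation}
\langle\phi(\hat k_a)\,\hat k_1\times\nabla\phi(\hat k_1)\rangle
=\langle\phi^2\rangle P_4'(z_a/k_a)\,\hat k_1\times\hat k_a .
\end{equation}
Each of the three Fermi-surface integrals supplies a factor $1/4\pi$, the
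velocity is $2\vk_4$, and $B_0=1/8\pi$. This gives
$\sigma_\times=-(e/2\pi^2)\,C\langle\phi^2\rangle$, where
$C=\frac38(C_2+C_3)$ and
\begin{equation}
\begin{aligned}
C_2&=-\left\langle\frac{\Omega^2M\,P_4'(z_2/k_2)}{k_2(1-k_2^2)^2}\right\rangle,\\
C_3&=-\frac{\partial}{\partial k_3^2}
\left\langle\frac{\Omega^2M\,P_4'(z_3/k_3)}{k_2^2(1-k_2^2)}\right\rangle .
\end{aligned}
\end{equation}
Both are evaluated at $k_3=1$. The averages run over $\hat k_3$ and
$\hat k_4$, and the poles mean the real part after
$1-k_2^2\to1-k_2^2+i0$.

To evaluate $C_a$, let $s=|\vk_1+\vk_a|$. Let $p$ and $q$ be the cosines of
the angles which $\vk_1$ and $-\vk_4$ make with $\vk_1+\vk_a$, and put
$\bar p=1-p^2$ and $\bar q=1-q^2$. Then $z_a=sp-1$ and $k_a^2=1+s^2-2sp$,
while the square of the other internal momentum is $1+s^2-2sq$. If $\psi$
is the relative azimuth of $\vk_1$ and $\vk_4$, we have
$\Omega^2=s^2\bar p\bar q\sin^2\psi$ and
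$z_4=-pq+\sqrt{\bar p\bar q}\cos\psi$. The average of $\Omega^2M$ over
$\psi$ is $\frac12s^2\bar p\bar qM_a$, where
\begin{equation}
\begin{aligned}
M_0&=3s^2(pq\bar p-\bar q)+3sp\,(\bar q-q^2\bar p+\tfrac14\bar p\bar q),\\
M_2&=M_0+2s(s+sp^2-2p),\qquad q=s/2,\\
M_3&=M_0-4k_3^2\big[sq(1+p^2)-p^2q^2-\tfrac14\bar p\bar q-1\big].
\end{aligned}
\end{equation}
The derivative in $C_3$ produces no boundary term, because $\bar p$
vanishes at the ends of the range of $s$. We arrive at
\begin{widetext}
\begin{equation}
\begin{aligned}
C_2&=-\frac18\int_0^2 ds\,s^3\int_{-1}^1dp\,
\frac{\bar p\,\bar q\,M_2\,P_4'(z_2/k_2)}{k_2(1-k_2^2)^2}\bigg|_{q=s/2},\\
C_3&=\frac1{16}\int_0^2ds\,s^2\,\frac{\partial}{\partial p}
\left[\frac{\bar p\,P_4'(z_3/k_3)}{k_3}\int_{-1}^1dq\,
\frac{\bar q\,M_3}{k_2^2(1-k_2^2)}\right]_{p=s/2}.
\end{aligned}
\end{equation}
The inner integrands are rational, with poles only at $k_2^2=0$ and
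$k_2^2=1$. Partial fractions give
\begin{equation}
C_2+C_3=\frac5{2^{17}}\int_0^2ds\,\big[sU_0+U_1\ell_1+U_2\ell_2\big],\qquad
\ell_1=\ln\left|\frac{1+s}{1-s}\right|,\quad \ell_2=\ln\frac{2+s}{2-s},
\label{last}
\end{equation}
with the $U_i$ listed in Table~\ref{upoly}. Integration by parts gives
$\int_0^2(\ell_1/s^2-2/s)\,ds=2-\frac32\ln3$ and, for $h\ge0$,
\begin{equation}
\int_0^2s^{2h}\ell_1\,ds=\frac{(2^{2h+1}+1)\ln3+\sum_{j=1}^h4^j/j}{2h+1},
\qquad
\int_0^2s^{2h}\ell_2\,ds=\frac{2^{2h+1}}{2h+1}
\Big(2\ln2+\sum_{j=1}^h\frac1j\Big).
\end{equation}
Summing these moments, we obtain
\begin{equation}
C=\frac{273745573}{392071680}-\frac{200}{2431}\ln2
-\frac{19369773}{34850816}\ln3\approx0.0306 .
\end{equation}
\end{widetext}

\begin{table}
\begin{tabular}{|c|r|r|r|}
\hline
 & $15U_0$ & $U_1$ & $U_2$\\
\hline
$s^{-2}$ & 960 & $-32$ & 0\\
$1$ & 377120 & $-12560$ & 0\\
$s^2$ & $-261588$ & 47046 & $-57344$\\
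$s^4$ & $-2365004$ & $-64536$ & 73728\\
$s^6$ & 4082904 & 43830 & 39424\\
$s^8$ & $-2400200$ & $-29848$ & $-85248$\\
$s^{10}$ & 626860 & 31506 & 31904\\
$s^{12}$ & $-70980$ & $-20824$ & 592\\
$s^{14}$ & 2520 & 6034 & $-2086$\\
$s^{16}$ & 0 & $-616$ & 266\\
\hline
\end{tabular}
\caption{Coefficients of the functions $U_i(s)$ in
Eq.~(\ref{last}).}\label{upoly}
\end{table}

In the same limit, Eq.~(\ref{int}) reduces to $e\langle k_H\rangle/2\pi^2$,
with $k_H\propto(1+\phi)^{-1/2}$ and $\langle k_H^3\rangle=3\pi^2n$. Our
result for heavy holes at fixed density is therefore
\begin{equation}
\sigma_s=\frac{e\,(3\pi^2n)^{1/3}}{2\pi^2}
\left[1-\Big(\frac14+C\Big)\frac{48\,\delta^2}{175(1-\mu)^2}+\dots\right].
\label{warp}
\end{equation}
The term $1/4$ is the reduction by anisotropy which was found numerically
in Ref.~\cite{BHMZ}. The crossed diagrams increase it by the fraction
$4C\approx12\%$. For InSb, $x=0.18$ and $\langle\phi^2\rangle=0.085$, so the
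warping term $-C\langle\phi^2\rangle\approx-2.6\times10^{-3}$ outweighs the
spherical term $F\approx0.8\times10^{-3}$. This comparison is only an
estimate, since it omits terms of order $x\phi^2$ and $\phi^3$. It suggests
that anisotropy sets the sign of $\sigma_\times$ when the light holes are
very light.

The clean limit and the dc limit thus do not commute in the Luttinger
model, although the impurity ladder vanishes. In the p-type cases evaluated
here the intrinsic value remains a good approximation, because heavy holes
enter the spin vertex of the crossed diagrams only through warping. In a
zero-gap band with light electrons the correction is $28\%$ of the
doping-dependent response. When both the anisotropy and the light-hole
fraction are large, as in Si, Eq.~(\ref{general}) applies but we have not
reduced it to closed form. Strong or long-range scatterers, the split-off
band, and the torque-dipole definition of the spin current \cite{Shi} are
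outside the present calculation.

\end{document}
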